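\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\text@ext}{}
\newcommand{\Text}{\tau_{\mathrm{ext}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Assumption}

\begin{document}

\title{How long does niche construction maintain coexistence?\\
A sharp stretched-exponential law for individual-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-term fate of competing species that slowly modify their environment, in an individual-based model with carrying capacity $K$. On the time scale $\log K$, the species sizes are known to be $K^{\beta_i(t)+o(1)}$, with exponents given by a switched dynamical system. Stable cycles of this system describe coexistence through successive replacements. We determine how long such coexistence lasts. If $\gamma>0$ is the smallest exponent along a nondegenerate stable cycle, the logarithm of the lifetime of the cycle is equivalent to $VK^\gamma/\sqrt{\log K}$, or to $VK^\gamma$ if the minimum occurs at a change of dominant species. The constant $V$ is the value of an explicit discrete control problem, in which successive population bottlenecks reinforce one another. For a class of two-species models, which includes indirect mutualism with a saturating environment, the same formula gives the extinction time. The results extend to all slow environments above a critical speed, and we describe the critical window. The proof rests on a second-order limit theorem, which gives the species sizes up to a factor $1+o(1)$.
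\end{abstract}

\tableofcontents

\section{Introduction}

Organisms alter the conditions under which they and their competitors live, a process called niche construction~\cite{OLF}. A slow alteration can keep together species that could not coexist in any fixed environment. The dominant species gradually prepares the ground for a rival, is replaced by it, and returns once the rival has done the same. Between two periods of dominance, however, a species may become extremely rare. In a finite population such a cycle must end, and its ecological relevance depends on how long it lasts.

Champagnat, Fritsch, Marquet, Qui\~ninao, Videla and Zalduendo~\cite{NC} recently introduced an individual-based model of this situation, with carrying capacity $K$ and an environment moving at speed $1/\log K$. They proved that the exponents $\beta_i$, defined by $N_i\approx K^{\beta_i}$, converge to a deterministic switched system. In their model of indirect mutualism this system has a stable cycle, which they interpret as long-term coexistence. Their theorem, like the related results on the logarithmic scale~\cite{DM,CMT,CKS,CCF}, covers times $T\log K$ with $T$ fixed, hence a bounded number of turns of the cycle. It does not say whether the stochastic community persists much longer.

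The classical theory of metastability does not apply either. When the rates do not depend on $K$, a population stays near an interior attractor for a time exponential in $K$; see~\cite{FW,C06,CCM,FS}, and~\cite{BSR} for continuous traits. Here the attractor approaches the boundary as $K$ grows. That deep troughs make deterministic predictions unreliable is known as the atto-fox problem~\cite{Mol}. Extinction after a single bottleneck~\cite{AKM}, and extinction from a limit cycle~\cite{SM}, have been studied by formal WKB and numerical methods. We are not aware of a rigorous evaluation of the lifetime of a cycle whose bottlenecks deepen with $K$.

In this work we obtain such an evaluation, for any number of species and of environmental variables. Let $\gamma>0$ be the smallest exponent along a stable cycle, and suppose that it is a nondegenerate smooth minimum. We prove that the lifetime $\tau$ of the cycle satisfies
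\begin{equation}\label{eq:intro}
\log\tau\sim V\,\frac{K^{\gamma}}{\sqrt{\log K}}\qquad\text{in probability,}
\end{equation}
and we identify $V$. The probability of dying out in one typical bottleneck gives the right order in~\eqref{eq:intro}, but in general the wrong constant. A species that leaves a bottleneck in unusually small numbers returns late, so its rival modifies the environment for longer, and later bottlenecks are affected. The cheapest route to extinction exploits this memory, and $V$ is the cost of that route.

Since $\log\tau$ is proportional to a population size, \eqref{eq:intro} requires knowing that size up to a factor $1+o(1)$, whereas~\cite{NC} gives it up to $K^{o(1)}$. We therefore first prove a second-order limit theorem. It also computes the delays in the changes of dominance, an effect visible in the simulations of~\cite{NC} even for $K=10^8$.

Several ideas come from earlier work. Our bottleneck estimate turns Kendall's solution of the time-inhomogeneous birth--death process~\cite{Ken} into a martingale that remains valid when the rates are random and depend on the population itself. The passage from finite-horizon estimates to exit times follows the scheme of Freidlin and Wentzell~\cite{FW}. Deterministic relaxation oscillations of the type met here were studied by Hsu and Ruan~\cite{HR}.

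Section~\ref{sec:main} presents the model and the results, and Section~\ref{sec:ex} gives examples. Section~\ref{sec:prelim} contains preliminary estimates and the proof of the second-order theorem. One passage through a bottleneck is analysed in Section~\ref{sec:leg}, and the lifetime is computed in Section~\ref{sec:life}.

\section{Niche construction model and main results}\label{sec:main}

\subsection{The birth--death model and its limit dynamics}

We use the model of~\cite{NC}, leaving the speed of the environment free. There are $d\ge2$ species, with sizes $N_i$ and densities $X_i=N_i/K$, and an environment $E\in\R^q$. In \emph{ecological time}, each individual of species $i$ gives birth at rate $b_i(E)$ and dies at rate $d_i(E)+\sum_jc_{ij}(E)X_j$, while $E$ moves with velocity $\eps F(X,E)$. We suppose that
\[
\eps=\eps_K\to0,\qquad \kappa:=\liminf_{K\to\infty}\eps\log K\in(0,\infty].
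\]
The scaling of~\cite{NC} is $\eps=1/\log K$, for which $\kappa=1$. Unless stated otherwise, time is \emph{slow time}: $X(t)$ is the state at ecological time $t/\eps$. Initial states are deterministic, and $|x|=\sum_i|x_i|$.

\begin{hyp}\label{h:reg}
The functions $b_i,d_i,c_{ij},F$ are bounded and $C^1$. Moreover $d_i\ge0$, $r_i:=b_i-d_i>0$ and $c_{ij}\ge\underline c>0$.
\end{hyp}

The \emph{depth} of species $i$ is $Z_i=-\eps\log X_i$, and we put $U=(Z,E)$. When $\eps=1/\log K$, we have $N_i=K^{1-Z_i}$. Let $\one_j$ be the $j$-th basis vector, and set
\begin{gather*}
f_i(x,e)=r_i(e)-\sum_jc_{ij}(e)x_j,\qquad \cF=(-f_1,\dots,-f_d,F),\qquad n_j^\star=r_j/c_{jj},\\
\cF_j(e)=\cF(n_j^\star(e)\one_j,e)=\big(-f_{1,j}(e),\dots,-f_{d,j}(e),F_j(e)\big).
\end{gather*}
Thus $f_{i,j}$ is the invasion fitness of $i$ in a resident population of $j$, and $f_{j,j}=0$.

Consider a point $u=(z,e)$ with $z\ge0$. It is \emph{simple}, with resident $j$, if $z_j$ is its only vanishing depth. It is a \emph{switching point} of type $j\to l$ if $z_j$ and $z_l$ are its only vanishing depths and $f_{l,j}(e)>0>f_{j,l}(e)$. Points of these two kinds are called \emph{regular}. The \emph{limit flow} $\Phi_t$ follows $\dot u=\cF_j(e)$ at simple points with resident $j$, and leaves a switching point of type $j\to l$ along $\cF_l$. An orbit is defined as long as it meets only regular points. Switches are transversal, so $\Phi$ is locally Lipschitz, and it is $C^1$ near $(t,u)$ when $u$ and $\Phi_t(u)$ are simple. For $\eps=1/\log K$, this is the limit of~\cite{NC} with $\beta_i=1-z_i$, until a depth reaches $1$.

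\subsection{Main results}

\paragraph{The second order.}
Consider a switching point of type $j\to l$ with environment $\bar e$. The frozen system $\dot x_i=x_if_i(x,\bar e)$ has a unique orbit $\chi$, involving only $j$ and $l$, that goes from $n_j^\star\one_j$ to $n_l^\star\one_l$. We fix its time origin by $\chi_j(0)^{1/r_j}=\chi_l(0)^{1/r_l}$ and define
\[
J^-=\int_{-\infty}^0\big(\cF(\chi(s),\bar e)-\cF_j(\bar e)\big)ds,\qquad
J^+=\int_0^\infty\big(\cF(\chi(s),\bar e)-\cF_l(\bar e)\big)ds .
\]
Let $(z(t),e(t))$ be an orbit. A \emph{corrector} along it is a function $\zeta=(\zeta_1,\dots,\zeta_d,\zeta_e)$ with the following properties. While $j$ is resident, $\zeta_j=-\log n_j^\star(e)$ and
\begin{equation}\label{eq:corr}
\dot\zeta=\nabla\cF_j(e)\,\zeta_e+S_j(e),\qquad
S_j(e)=-\frac{\nabla n_j^\star\cdot F_j}{r_j}(e)\;\partial_{x_j}\cF(n_j^\star(e)\one_j,e).
\end{equation}
At a switching time $t$ of type $j\to l$,
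\begin{equation}\label{eq:jump}
\zeta(t+)=\zeta(t-)+\varsigma\,(\cF_j-\cF_l)(\bar e)+J^-+J^+,\qquad
\varsigma=\frac{\zeta_l(t-)+J_l^-+\log\chi_l(0)}{f_{l,j}(\bar e)} .
\end{equation}
These equations preserve the condition on the resident coordinate. They are affine in $\zeta$, and their linear part is the differential of $\Phi$.

\begin{thm}\label{thm:second}
Under Assumption~\ref{h:reg}, let $u^0$ be a simple point whose orbit is defined on $[0,T]$, with all depths smaller than $\kappa$. Let $\zeta$ be a corrector along this orbit, and suppose that $(U(0)-u^0)/\eps\to\zeta(0)$. Then, for every $t\le T$ that is not a switching time,
\[
\eps^{-1}\big(U(t)-\Phi_t(u^0)\big)\longrightarrow\zeta(t)\quad\text{in probability.}
\]
\end{thm}

For $\eps=1/\log K$, this says that $N_i(t)\sim e^{-\zeta_i(t)}K^{\beta_i(t)}$. The proof also shows that $\varsigma$ is the delay of the switch, measured in ecological time.

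\paragraph{Stable cycles.}
Let $\Gamma=\{u^\star(t)=(z^\star(t),e^\star(t))\}$ be a periodic orbit of $\Phi$, with period $T_\Gamma$, and let
\[
D=\max_{i,t}z_i^\star(t).
\]
A \emph{bottleneck} is a pair $(i,\theta)$ such that $z^\star_i(\theta)=D$. It is \emph{smooth} if $\theta$ is not a switching time and $\alpha:=-\ddot z_i^\star(\theta)>0$. It is a \emph{corner} if $\theta$ is a switching time of type $j\to l$ at which $f_{i,j}<0<f_{i,l}$.

\begin{hyp}\label{h:cycle}
The orbit $\Gamma$ is linearly stable: the differential of its Poincar\'e map at a simple point has spectral radius smaller than $1$. Its bottlenecks occur at distinct times, and they are either all smooth or all corners.
\end{hyp}

We list the bottlenecks in chronological order as $(i_k,\theta_k)_{k\in\mathbb Z}$, choosing the time origin so that $u^\star(0)$ is simple and $\theta_{-1}<0<\theta_0$. The relevant scale is
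\[
\Lambda=K\sqrt\eps\,e^{-D/\eps}\quad\text{(smooth case)},\qquad
\Lambda=Ke^{-D/\eps}\quad\text{(corner case)}.
\]
For $\eps=1/\log K$ and $\gamma=1-D$, these are $K^\gamma/\sqrt{\log K}$ and $K^\gamma$.

Two sets of coefficients enter the result. First, by linear stability, there is a corrector $\zeta^\star$ along $\Gamma$ that is periodic modulo multiples of $\dot u^\star$, and it is unique up to adding such a multiple. With $i=i_k$ and $\bar e=e^\star(\theta_k)$, define the \emph{weight} $a_k>0$ by
\begin{equation}\label{eq:ak}
\frac1{a_k}=b_i(\bar e)\times
\begin{cases}
e^{\zeta_i^\star(\theta_k)}\sqrt{2\pi/\alpha}&\text{(smooth case)},\\[1mm]
e^{\zeta_i^\star(\theta_k-)-\varsigma f_{i,j}(\bar e)+J_i^-}\displaystyle\int_\R e^{-\int_0^sf_i(\chi(s'),\bar e)ds'}ds&\text{(corner case)}.
\end{cases}
\end{equation}
This periodic sequence does not depend on the choice of $\zeta^\star$. We shall see that $e^{-a_k\Lambda}$ is, to logarithmic accuracy, the probability of dying out in a typical passage through bottleneck $k$.

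Second, for $m<k$, increase the depth of species $i_m$ at time $\theta_m$ by a small amount $s$, and follow $\Phi$. The depth of bottleneck $k$ then changes by $G_{k,m}s+o(s)$. This defines the \emph{responses} $G_{k,m}$, which decay exponentially in $k-m$. We set
\begin{equation}\label{eq:V}
V=\inf\Big\{\sum_{k=k_0}^{n-1}a_ke^{y_k}\big(1-e^{w_k/2}\big)^2+a_ne^{y_n}\Big\},\qquad
y_k=\sum_{m=k_0}^{k-1}G_{k,m}w_m,
\end{equation}
the infimum being over $k_0\le n$ and real numbers $w_{k_0},\dots,w_{n-1}$. Here $e^{w_k}$ is the factor by which chance multiplies species $i_k$ during bottleneck $k$. The last term is the cost of extinction in bottleneck $n$.

We have $0<V\le\min_ka_k$. For the first inequality, note that the $y_k$ are bounded as long as the preceding $|w_m|$ are at most $1$. So either the first term with $|w_k|>1$, or the last term if there is none, is bounded below.

We consider initial conditions satisfying:
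\begin{itemize}
\item[(IC)] $U(0)\to u^0$ with $u^0$ simple, and $|X(0)|$ is bounded away from $0$ and $\infty$. The orbit of $u^0$ is defined for all times and tends to $\Gamma$, and the supremum of its depths is smaller than $\kappa$.
\end{itemize}
In particular $\kappa>D$, so $\Lambda\ge e^{c/\eps}$ for some $c>0$. Let $\Text$ be the first time at which a species dies out. For $\rho>0$, fix a time $t_\rho$ after which the orbit of $u^0$ stays within $\rho/2$ of $\Gamma$. The \emph{lifetime of the cycle} is
\[
\tau_\rho=\inf\{t\ge t_\rho:\dist(U(t),\Gamma)\ge\rho\}.
\]

\begin{thm}\label{thm:main}
Suppose that Assumptions~\ref{h:reg} and~\ref{h:cycle} and condition \textup{(IC)} hold.
\begin{enumerate}
\item[\textup{(i)}] For every $\eta\in(0,V)$ there is $C$ such that, with probability tending to $1$,
\[
\dist(U(t),\Gamma)\le C\eps\qquad\text{for all }t\in\big[C\log(1/\eps),\,e^{(V-\eta)\Lambda}\big].
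\]
In particular all species are alive at time $e^{(V-\eta)\Lambda}$.
\item[\textup{(ii)}] For every small enough $\rho>0$, $\ \Lambda^{-1}\log\tau_\rho\to V$ in probability.
\item[\textup{(iii)}] For $0<s<V$, $\ \Prob(\Text\le e^{s\Lambda})\ge e^{-(V-s+o(1))\Lambda}$.
\end{enumerate}
\end{thm}

Since $\log(1/\eps)=o(\Lambda)$, the limit in (ii) is the same in ecological time. For two species that push one variable in opposite directions, we also determine the extinction time.

\begin{hyp}\label{h:two}
We have $d=2$ and $q=1$. There are $e_-<e_1<e_2<e_+$ such that $\mathcal I=[e_-,e_+]$ contains $E(0)$, and $F(x,e_-)\ge0\ge F(x,e_+)$ for all $x$. Moreover $F_1<0$ on $(e_-,e_+]$ and $F_2>0$ on $[e_-,e_+)$. On $\mathcal I$, $f_{2,1}(e)$ has the sign of $e_1-e$, and $f_{1,2}(e)$ has the sign of $e-e_2$.
\end{hyp}

\begin{thm}\label{thm:two}
Under Assumptions~\ref{h:reg}, \ref{h:cycle}, \ref{h:two} and \textup{(IC)},
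\[
\Lambda^{-1}\log\Text\longrightarrow V\quad\text{in probability.}
\]
\end{thm}

The cycle need not be unique here. Our last result describes the window in which long-term coexistence disappears. Given $\Lambda_\infty\in[0,\infty)$, define a killed random sequence $(w_k)_{k\ge0}$ as follows. Put $y_k=\sum_{0\le m<k}G_{k,m}w_m$ and $\mathsf Q_k=\Lambda_\infty a_ke^{y_k}$. Given the past, draw a Poisson$(\mathsf Q_k)$ number of independent standard exponential variables. If there are none, the sequence is killed at step $k$. Otherwise their sum is $\mathsf Q_ke^{w_k}$.

\begin{thm}\label{thm:crit}
Under Assumptions~\ref{h:reg} and~\ref{h:cycle}, suppose that $\eps\log K\to D$, $\Lambda\to\Lambda_\infty<\infty$ and $(U(0)-u^\star(0))/\eps\to\zeta^\star(0)$. For $n\ge0$ and $t\in(\theta_n,\theta_{n+1})$, $\Prob(\Text>t)$ converges to the probability that $(w_k)$ survives steps $0,\dots,n$.
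\end{thm}

For $\eps=1/\log K$ and $D=1$, such a bottleneck is one of the bad events at which the construction of~\cite{NC} stops. For the initial conditions of Theorem~\ref{thm:crit}, a smooth bottleneck is fatal with probability tending to $1$, since $\Lambda_\infty=0$. At a corner $\Lambda_\infty=1$, and both outcomes have positive limiting probability.

\subsection{Strategy of proof and scope}

At the probability scale $e^{-\Lambda}$, noise is negligible except for species $i_k$ near time $\theta_k$. Elsewhere the process solves the deterministic slow--fast equations up to a very small error, and we expand such approximate solutions to order $\eps$. This reduces the dynamics near $\Gamma$ to a linear contraction that receives one random kick at each bottleneck. Kendall's martingale gives the large deviations of the kicks, and~\eqref{eq:V} is the cost of the cheapest sequence of kicks that ends in extinction.

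For a general model we determine the lifetime of the cycle, and we do not claim a matching upper bound on $\Text$. After leaving $\Gamma$, the community might settle on another attractor on which all species persist; our hypotheses on $\Gamma$ say nothing about this. Under Assumption~\ref{h:two}, a monotonicity argument settles the question. We do not treat aperiodic attractors, nor the limit law of $\tau_\rho/\E\tau_\rho$.

\section{Examples}\label{sec:ex}

\subsection{Two species and one environmental variable}\label{sec:levels}

Suppose that Assumption~\ref{h:two} holds, and write $j'=3-j$. The function
\[
H_j(e)=\int_{e_j}^e\frac{f_{j',j}}{F_j}\ \in[0,\infty],\qquad e\in\mathcal I,
\]
decreases on the left of $e_j$ and increases on the right. While $j$ is resident, the \emph{level} $z_{j'}+H_j(e)$ is constant.

Every phase ends in finite time. A phase with resident $1$ and positive level $h$ ends at the point $e<e_1$ where $H_1(e)=h$. This is a switching point, because $e_1<e_2$. The next phase has level $\Pi_1(h):=H_2(e)$. It passes through $e_2$, where the depth of the rare species is maximal and equals the level. Define $\Pi_2$ symmetrically. Both maps are increasing, and orbits of simple points are defined for all times.

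A cycle has levels $D_1,D_2$ with $\Pi_j(D_j)=D_{j'}$, and $D=D_1\vee D_2$. Its multiplier is $\mu=(\Pi_2\circ\Pi_1)'(D_1)>0$. If $\mu<1$ and $D_1\ne D_2$, there is one bottleneck per period, so $a_k=a$ and $G_{k,m}=\mu^{k-m}$. The substitution $s_k=e^{(y_k+w_k)/2}$ in~\eqref{eq:V} then gives $V=a\,\mathcal V(\mu)$, where
\begin{equation}\label{eq:Vmu}
\mathcal V(\mu)=\inf\Big\{\sum_{k=1}^n(s_k-s_{k-1}^\mu)^2:\ n\ge1,\ s_0=1,\ s_1,\dots,s_{n-1}>0,\ s_n=0\Big\}.
\end{equation}
This function does not depend on the model. Since $(1-s)^2+s^{2\mu}<1$ for $s$ slightly below $1$, we have $\mathcal V(\mu)<1$. Extinction is therefore exponentially faster than the estimate based on a single bottleneck.

\subsection{Indirect mutualism}

The first example of~\cite{NC} has $\eps=1/\log K$ and, for $e\in(0,1)$,
\[
b_1=e,\quad b_2=1-e,\quad d_i=0,\quad c_{ii}=1,\quad c_{12}=c_{21}=c,\quad F=\lambda(x_2-x_1).
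\]
Take $c>1$. Then $e_1=1/(1+c)=1-e_2$, $H_2(e)=H_1(1-e)$ and
\[
\lambda H_1(e)=(1+c)e-\log((1+c)e)-1 .
\]
The cycle found in~\cite{NC} switches at $e=\bar u$ and $e=1-\bar u$, where $\bar u\in(e_2,1)$ is the zero of $\phi(u)=\log\frac u{1-u}-(1+c)(2u-1)$. Hence $D=H_1(\bar u)$, and the bottlenecks are smooth with $\alpha=\lambda$. By symmetry, $a_k=a$ is constant and $G_{k,m}=\mu^{k-m}$, where
\[
\mu=\Pi_1'(D)=\frac{1+c-1/\bar u}{1/(1-\bar u)-(1+c)} .
\]
The function $\phi$ is strictly convex on $[1/2,1)$ and vanishes at $1/2$. So $\phi'(\bar u)>0$, which is equivalent to $\mu<1$.

As in~\cite{NC}, the coefficients must be modified away from the orbit to make them bounded and nondegenerate. Take $e_-=1-e_+>0$ small, and replace $F$ by $\lambda(\varphi(1-e)x_2-\varphi(e)x_1)$. Here $\varphi$ is smooth, vanishes at $e_-$, is positive to its right, and equals $1$ on $[2e_-,1]$. Finally, cut $F$ off for large $x$ and extend the coefficients outside $\mathcal I$. Then Assumptions~\ref{h:reg}--\ref{h:two} hold. If $D<1$, Theorem~\ref{thm:two} gives, under (IC),
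\[
\log\Text\sim a\,\mathcal V(\mu)\,\frac{K^{\gamma}}{\sqrt{\log K}},\qquad
\gamma=1-\frac{(1+c)\bar u-\log((1+c)\bar u)-1}{\lambda}.
\]
The right-hand side does not depend on the modification. For $c=2$ and $\lambda=1$, we find $\gamma\approx0.237$ and $\mu\approx0.173$.

\subsection{Arbitrarily many species on one variable}

Oscillations can defeat competitive exclusion~\cite{AM}. Here is an instance to which Theorem~\ref{thm:main} applies for every $d$, with $q=1$. Take $b_i=c_{ii}=1$, $d_i=0$ and $c_{ij}=1-f_{i,j}$. Let $F=x_1+\dots+x_{d-1}-x_d$, cut off for large $x$. We prescribe an itinerary in which species $j$ is replaced by $j+1$ (modulo $d$) at $e=\mathsf e_j$, with $\mathsf e_j=j$ for $j<d$ and $\mathsf e_d=0$.

For small $\varrho>0$, let all $f_{i,j}$ with $i\neq j$ equal $-\varrho$, except that $f_{j+1,j}=-\varrho+\varphi_j$. The smooth bump $\varphi_j$ takes values in $[0,1/2]$, is supported within $1/4$ of $\mathsf e_j$, and equals $1/2$ at $\mathsf e_j$. We choose it so that $f_{j+1,j}$ has one simple zero during the approach to $\mathsf e_j$. We also make its integral over this approach equal to $\varrho$ times the time that species $j+1$ spends rare in one period. The itinerary is then a periodic orbit with smooth bottlenecks, and $D\le2d\varrho$.

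For a nearby orbit, let $\nu_m$ be the displacement in $e$ of the $m$-th switch. The invader's depth vanishes at that switch. Linearizing this condition gives
\[
\tfrac12|\nu_m|\le2\varrho\sum_{m-d<m'\le m}|\nu_{m'}| .
\]
For small $\varrho$ the displacements thus decay geometrically. The last $d$ of them determine the state at a switch, so the cycle is linearly stable. With $\eps=1/\log K$, all $d$ species then coexist for a time at least $\exp(K^{1-D+o(1)})$. Yet in no frozen environment can two species invade each other.

\section{Preliminary results}\label{sec:prelim}

Assumption~\ref{h:reg} is in force from now on. The letters $c,C$ denote positive constants independent of $K$, and estimates hold for $K$ large. Note that $1/\eps=O(\log K)$.

\subsection{Fluctuations of large populations}

The first lemma is standard (compare~\cite[Lemma 4.1]{NC}).

\begin{lem}\label{lem:mass}
Let $\mathcal E\subset\R^q$ be compact and $M\ge1$. There are $M',c>0$ such that, if $|X(0)|\in[1/M,M]$, then with probability at least $1-e^{-cK}$ we have $|X|\in[1/M',M']$ until time $e^{cK}$ or until $E$ leaves $\mathcal E$.
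\end{lem}

\begin{proof}
Let $N=K|X|$, and let $\mathsf b,\mathsf d$ be the population averages of the individual birth and death rates. Take $M'\ge4M$ large. There is $\vartheta>1$ such that, while $E\in\mathcal E$, we have $\mathsf d\ge\vartheta\mathsf b$ if $|X|\ge M'/2$ and $\mathsf b\ge\vartheta\mathsf d$ if $|X|\le2/M'$. So $\vartheta^N$ has nonpositive drift in the first range, and $\vartheta^{-N}$ in the second. Consequently the drift of $\vartheta^{N-M'K}+\vartheta^{K/M'-N}$ is at most $e^{-c'K}$ while $|X|\in[1/M',M']$. This function starts below $e^{-c'K}$, and it is at least $1$ when $|X|$ leaves that interval. Dynkin's formula concludes the proof.
\end{proof}

\begin{lem}\label{lem:noise}
Let $0<h<\kappa$ and $T,M'>0$. From any initial state, outside an event of probability at most $\exp(-\eps^6Ke^{-h/\eps})$, we have
\begin{equation}\label{eq:noise}
\Big|\log\frac{X_i(t)}{X_i(s)}-\frac1\eps\int_s^tf_i(X,E)\Big|\le\eps^2
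\end{equation}
for every $i$ and every interval $[s,t]\subset[0,T]$ on which $Z_i\le h$ and $|X|\le M'$.
\end{lem}

\begin{proof}
Put $n_0=Ke^{-h/\eps}\ge e^{c/\eps}$. Consider the sum of those jumps of $\log N_i$ that are made from states with $N_i\ge n_0$ and $|X|\le M'$. In these states its compensator has density $\eps^{-1}(f_i+O(1/n_0))$. The compensated martingale has jumps at most $2/n_0$, and its predictable variation on $[0,T]$ is at most $C/(\eps n_0)$.

By Bernstein's inequality~\cite[Lemma 2.1]{vdG}, a martingale with jumps at most $a$ and predictable variation at most $v$ reaches $x$ in absolute value with probability at most $2\exp(-x^2/(2v+2ax))$. With $x=\eps^2/3$, this bound is at most $2\exp(-c\eps^5n_0)$.
\end{proof}

Consider initial states with $|X(0)|\in[1/M,M]$ and $E(0)$ in a fixed bounded set. Since $F$ is bounded, $E$ stays in a compact set during $[0,T]$. Let $\cG(h,T)$ be the event that $|X|\in[1/M',M']$ on $[0,T]$ and that~\eqref{eq:noise} holds on all the intervals just described. The two lemmas give
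\begin{equation}\label{eq:good}
\Prob(\cG(h,T)^c)\le\exp(-e^{c/\eps})\ \text{ if }h<\kappa,\qquad
\Prob(\cG(h,T)^c)\le e^{-\Lambda/\eps}\ \text{ if }h<D<\kappa .
\end{equation}

\subsection{Approximate solutions of the slow--fast system}

Fix $M$. A \emph{pseudo-solution} is an absolutely continuous path $(x^\eps,e^\eps)$ with positive densities and $|x^\eps|\in[1/M,M]$, such that for all $i$
\[
\big|\eps\dot x_i^\eps/x_i^\eps-f_i(x^\eps,e^\eps)\big|+\big|\dot e^\eps-F(x^\eps,e^\eps)\big|\le M\eps^2 .
\]
The path $u^\eps=(-\eps\log x^\eps,e^\eps)$ then satisfies $\dot u^\eps=\cF(x^\eps,e^\eps)+O(\eps^2)$. In particular it has bounded speed.

\begin{lem}\label{lem:local}
Every regular point $\bar u$ has a neighbourhood $\mathcal O\subset\R^{d+q}$ with the following property. Let a pseudo-solution stay in $\mathcal O$ during $[0,t_1]$, and put $\Delta(t)=|x^\eps(t)-n^\star_{j(t)}(e^\eps(t))\one_{j(t)}|$, with $j(t)$ as specified below.
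\begin{enumerate}
\item[\textup{(i)}] If $\bar u$ is simple with resident $j$, take $j(t)=j$. Then $\Delta(t)\le C(\eps+\Delta(0)e^{-ct/\eps})$.
\item[\textup{(ii)}] If $\bar u$ is a switching point of type $j\to l$, let $\Xi=\log x^\eps_l/r_l(\bar e)-\log x^\eps_j/r_j(\bar e)$. Let $\sigma$ be the first time at which $\Xi\ge0$, with $\sigma=t_1$ if there is none. Take $j(t)=l$ where $\Xi\geq0$, and $j(t)=j$ elsewhere. Then $\Xi$ is increasing, $x^\eps_{j(t)}(t)\ge c$, and
\[
\Delta(t)\le C\big(\eps+\Delta(0)e^{-ct/\eps}+e^{-c|t-\sigma|/\eps}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We drop the superscript $\eps$. In a small neighbourhood of $\bar u$, the species with positive depth at $\bar u$ have densities at most $e^{-c/\eps}$. For any $j$, the difference $y=x_j-n_j^\star(e)$ satisfies
\begin{equation}\label{eq:y}
\eps\dot y=-c_{jj}x_j\,y-x_j\sum_{i\ne j}c_{ji}x_i-\eps\nabla n_j^\star\cdot F(x,e)+O(\eps^2).
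\end{equation}
In case (i) we have $x_j\ge1/(2M)$, and variation of constants gives the bound.

In case (ii), at $e=\bar e$ and when only $j$ and $l$ are present,
\[
\frac{f_l}{r_l}-\frac{f_j}{r_j}=x_j\frac{f_{l,j}}{r_ln_j^\star}-x_l\frac{f_{j,l}}{r_jn_l^\star}\ge c\,(x_j+x_l).
\]
Since $x_j+x_l\ge1/(2M)$, continuity gives $\eps\dot\Xi\ge c$ in a small neighbourhood. Densities are bounded above, so $x_l\le Ce^{-c(\sigma-t)/\eps}$ before $\sigma$ and $x_j\le Ce^{-c(t-\sigma)/\eps}$ after $\sigma$. The sign of $\Xi$ and the lower bound on $x_j+x_l$ give $x_{j(t)}\ge c$. Now apply~\eqref{eq:y} to $j$ before $\sigma$ and to $l$ after $\sigma$.
\end{proof}

\begin{lem}\label{lem:first}
Let $\mathcal C$ be a compact set of regular points whose orbits are defined on $[0,T]$. There are $C,\rho_0>0$ such that, if $u\in\mathcal C$ and a pseudo-solution on $[0,T']\subset[0,T]$ satisfies $|u^\eps(0)-u|\le\rho_0$, then
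\[
\sup_{t\le T'}|u^\eps(t)-\Phi_t(u)|\le C\big(\eps+|u^\eps(0)-u|\big).
\]
\end{lem}

\begin{proof}
Cover the compact set $\Phi_{[0,T]}(\mathcal C)$ by neighbourhoods from Lemma~\ref{lem:local}. Speeds are bounded, so it suffices to prove the estimate on a short interval $[0,t_1]$ during which both paths stay in one neighbourhood, and to iterate it a bounded number of times. On such an interval, Lemma~\ref{lem:local} gives
\[
u^\eps(t)=u^\eps(0)+\int_0^t\cF_{j(s)}(e^\eps(s))\,ds+O(\eps).
\]
Near a simple point, Gronwall's lemma concludes the proof.

Near a switching point, put $\nu=\eps+|u^\eps(0)-u|$. Let $\bar\sigma\in[0,t_1]$ be the time at which the orbit of $u$ starts following $\cF_l$, with $\bar\sigma=t_1$ if it does not. The two paths are $C\nu$-close until $\sigma\wedge\bar\sigma$. Along $\cF_j$, the depth $z_l$ decreases with speed at least $c$. If $\sigma<\bar\sigma$, then $z_l^\eps(\sigma)=O(\eps)$, so $\bar\sigma-\sigma\le C\nu$. If $\bar\sigma<\sigma$, then $z_l^\eps(\bar\sigma)\le C\nu$; as $z_l^\eps\ge-C\eps$ always, we get $\sigma-\bar\sigma\le C\nu$. Gronwall's lemma again gives the claim.
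\end{proof}

\begin{lem}\label{lem:second}
Let $u(t)$, $t\in[0,T]$, be an orbit with simple endpoints, and let $\zeta$ be a corrector along it. Let pseudo-solutions satisfy $(u^\eps(0)-u(0))/\eps\to\zeta(0)$. Then $(u^\eps-u)/\eps\to\zeta$ uniformly on compact sets that contain no switching time. At a switching time $\bar t$ of type $j\to l$, the time $\sigma$ of Lemma~\ref{lem:local} satisfies $(\sigma-\bar t)/\eps\to\varsigma$. Moreover, locally uniformly in $s$,
\begin{equation}\label{eq:inner}
\frac{u^\eps(\sigma+\eps s)-u(\bar t)}{\eps}\longrightarrow\zeta(\bar t-)+\varsigma\cF_j(\bar e)+J^-+\int_0^s\cF(\chi(s'),\bar e)\,ds' .
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:first}, $\zeta^\eps=(u^\eps-u)/\eps$ is bounded. We treat phases and switches in turn.

Consider a compact interval without switch, with resident $j$. Suppose that at its left end $\zeta^\eps$ converges to $\zeta$, which implies $y=x_j^\eps-n_j^\star(e^\eps)\to0$ there. The other densities are exponentially small. By~\eqref{eq:y}, $y/\eps$ is the sum of two terms. The first is an initial layer whose $L^1$ norm tends to $0$. The second is bounded and converges pointwise in the interior to $-\nabla n_j^\star\cdot F_j/r_j$. Hence $(\cF(x^\eps,e^\eps)-\cF_j(e^\eps))/\eps\to S_j(e)$ in $L^1$. Since $\cF_j$ is $C^1$, Gronwall's lemma shows that $\zeta^\eps$ converges uniformly to the solution of~\eqref{eq:corr}.

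Now apply Lemma~\ref{lem:local}(ii) at the point $u(\bar t)$, on $[\bar t-\delta',\bar t+\delta']$ with $\delta'$ small. At the left end $\Delta=O(\eps)$. By the proof of Lemma~\ref{lem:first}, $\varsigma^\eps=(\sigma-\bar t)/\eps$ is bounded. The paths $s\mapsto x^\eps(\sigma+\eps s)$ are equi-Lipschitz. Any limit point solves the frozen system, tends to $n_j^\star\one_j$ as $s\to-\infty$, and has $\Xi=0$ at $s=0$. In the plane of species $j$ and $l$, this equilibrium is a saddle with eigenvalues $-r_j$ and $f_{l,j}$. Its unstable manifold has a single branch with $x_l>0$, so the limit is $\chi$.

The exponential bound on $\Delta$ allows dominated convergence, and gives
\begin{align*}
\eps^{-1}\big(u^\eps(\sigma)-u(\bar t)\big)&=\zeta(\bar t-)+\varsigma^\eps\cF_j(\bar e)+J^-+O(\delta')+o(1),\\
\zeta^\eps(\bar t+\delta')&=\zeta(\bar t-)+\varsigma^\eps(\cF_j-\cF_l)(\bar e)+J^-+J^++O(\delta')+o(1).
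\end{align*}
The $l$-th coordinate of the first left-hand side is $-\log x_l^\eps(\sigma)$, which tends to $-\log\chi_l(0)$. Letting $\delta'\to0$ gives $\varsigma^\eps\to\varsigma$, and then~\eqref{eq:inner}. Every subsequential limit of $\zeta^\eps$ on the next phase solves~\eqref{eq:corr}, and the second line shows that it satisfies~\eqref{eq:jump}. This identifies the limit and completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:second}}\label{sec:track}

Define the noise-free densities and depths by
\begin{equation}\label{eq:tilde}
\widetilde X_i(t)=X_i(0)\exp\Big(\frac1\eps\int_0^tf_i(X,E)\Big),\qquad\widetilde Z_i=-\eps\log\widetilde X_i .
\end{equation}
On $\cG(h,T)$, we have $\widetilde X_i/X_i=1+O(\eps^2)$ until some depth exceeds $h$. Up to that time, $(\widetilde X,E)$ is therefore a pseudo-solution. A single jump changes a depth not exceeding $h$ by $o(\eps^3)$. We obtain the following statement, which is pathwise and may be used from any starting time.

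\medskip\noindent
(T) \emph{On $\cG(h,T)$, the estimate of Lemma~\ref{lem:first} holds for $U$ until a depth exceeds $h$. If it forces all depths to stay below $h$ by a fixed margin, then it holds on all of $[0,T]$, and Lemmas~\ref{lem:local} and~\ref{lem:second} apply to $(\widetilde X,E)$, with $Z-\widetilde Z=O(\eps^3)$.}
\medskip

Choose $h<\kappa$ larger than all depths of the orbit on $[0,T]$. Theorem~\ref{thm:second} follows from (T) and~\eqref{eq:good}.\qed

\section{One passage through a bottleneck}\label{sec:leg}

In this section Assumption~\ref{h:cycle} holds and $\kappa\ge D$.

\subsection{Reduction to a kicked linear recursion}

Fix $M$ so that $1/M<n_j^\star<M$ near $\Gamma$. Let $M'$ be the corresponding constant in the events $\cG(\cdot,T_\Gamma+1)$, and let $\bar f$ bound all $|f_i|$ for $|x|\le M'$. Choose $\delta>0$ with $2\delta\bar f<D/8$, and put $s_k=\theta_k-\delta$. We take $\delta$ so small that the \emph{windows} $[s_k,s_k+2\delta]$ are disjoint and contain no switching time other than possibly $\theta_k$. Then choose $h\in(3D/4,D)$ such that $z_i^\star(t)<h$ unless $i=i_k$ and $t$ is interior to window $k$, for some $k$. Write $\cG=\cG(h,T_\Gamma+1)$.

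Near $u^\star(s_k)$ we drop the resident's depth, and denote by $\widehat u$ the remaining coordinates. We identify $\widehat u$ with a simple point. Let $\mathcal T_k(\widehat u)$ be the time, close to $s_{k+1}-s_k$, at which its orbit meets a fixed hyperplane transversal to $\Gamma$ at $u^\star(s_{k+1})$. Put $\mathcal P_k(\widehat u)=\Phi_{\mathcal T_k(\widehat u)}(\widehat u)$, and let $A_k$ be the differential of $\mathcal P_k$ at $u^\star(s_k)$. All choices are periodic in $k$. We have $A_k\dot u^\star(s_k)=0$. By linear stability, there is a periodic family of norms for which
\begin{equation}\label{eq:contract}
\|A_k\|\le\vartheta<1\qquad\text{for all }k.
\end{equation}

We need three more objects.
\begin{itemize}
\item $\ell_k$ is the differential at $u^\star(s_k)$ of the depth of bottleneck $k$, viewed as a function of the starting point. It vanishes on $\dot u^\star(s_k)$.
\item $p_k$ is the image of $-\one_{i_k}$ under the differential of the flow from time $s_k+2\delta$ to time $s_{k+1}$.
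\item $g_k$ is the value $\widehat\zeta(s_{k+1})$ of the corrector with $\widehat\zeta(s_k)=0$.
\end{itemize}
Let $(\zeta_{(k)})$ be the unique periodic solution of $\zeta_{(k+1)}=A_k\zeta_{(k)}+g_k$. Modulo $\dot u^\star$, this recursion is the corrector equation. So $\zeta_{(k)}$ equals $\widehat\zeta^\star(s_k)$ modulo $\dot u^\star(s_k)$.

A state of the process is \emph{$k$-settled with coordinate $\xi$} if
\[
\widehat U=\widehat u^\star(s_k)+\eps(\zeta_{(k)}+\xi)\qquad\text{and}\qquad|X_j-n_j^\star(E)|\le\sqrt\eps,
\]
where $j$ is the resident at $s_k$. A \emph{leg} runs the process from such a state for the time $\mathcal T_k(\widehat U)$. We reset the clock to $0$ at its start. With $i=i_k$ and the notation~\eqref{eq:tilde}, put
\[
\Theta(t)=X_i(t)/\widetilde X_i(t)\quad(0\le t\le2\delta),\qquad w=\log\Theta(2\delta),\qquad Q_k(\xi)=a_ke^{-\ell_k(\xi)} .
\]
We call $w$ the \emph{kick}.

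\begin{prop}\label{prop:leg}
Let $R>0$. The following hold on $\cG$, uniformly over $k$-settled initial states with $\xi$ in a bounded set.
\begin{enumerate}
\item[\textup{(i)}] Whatever the behaviour of species $i$ in the window, $\widetilde Z_i(t)=z_i^\star(s_k+t)+O(\eps)$ there, no other species dies out there, and
\begin{equation}\label{eq:harm}
K\Big(\int_0^{2\delta}\frac{b_i(E)}{\eps\widetilde X_i}\,dt\Big)^{-1}=(1+o(1))\,\Lambda Q_k(\xi).
\end{equation}
\item[\textup{(ii)}] If $|w|\le R$, then all species survive the leg, which ends in a $(k+1)$-settled state with coordinate $A_k\xi+wp_k+o(1)$.
\item[\textup{(iii)}] If $\sup_{[0,2\delta]}|\log\Theta|\le R$, then $\dist(U,\Gamma)=O(\eps)$ throughout the leg.
\end{enumerate}
\end{prop}

\begin{proof}
To prove uniformity, it suffices to argue along sequences of initial states and of realizations in $\cG$ for which $\xi$, and in (ii) also $w$, converge.

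While $Z_i\le h$, it moves with speed at most $\bar f$, up to an error $\eps^3$. Also $Z_i(0)\ge7D/8-o(1)$ and $h>3D/4$. Hence $Z_i$ and $\widetilde Z_i$ both stay above $D/2$ in the window, and replacing $X_i$ by $\widetilde X_i$ changes the rates by an exponentially small amount. So $(\widetilde X,E)$ is a pseudo-solution until the depth of another species exceeds $h$. By Lemma~\ref{lem:first}, this does not happen in the window. Lemma~\ref{lem:second} thus applies to $(\widetilde X,E)$, with the corrector $\zeta$ that starts from $\zeta_{(k)}+\xi$.

In the smooth case, Laplace's method gives
\[
\int_0^{2\delta}\frac{b_i(E)}{\eps}\,e^{\widetilde Z_i/\eps}\,dt\sim b_i(\bar e)\sqrt{\frac{2\pi}{\alpha\eps}}\;e^{D/\eps+\zeta_i(\theta_k)},
\]
and $\zeta_i(\theta_k)=\zeta_i^\star(\theta_k)+\ell_k(\xi)$.

In the corner case, substitute $t=\sigma+\eps s$ and use~\eqref{eq:inner}. Dominated convergence applies because $z_i^\star(t)\le D-c|t-\theta_k|$ in the window and $\widetilde Z_i$ differs from $z_i^\star$ by $O(\eps)$. The linear part of $\zeta_i(\theta_k-)-\varsigma f_{i,j}(\bar e)$ is the variation of $z_i$ at the switch, which is $\ell_k$. In both cases~\eqref{eq:ak} gives~\eqref{eq:harm}.

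At the end of the window, the true state differs from the noise-free one by $-\eps w\one_i+O(\eps^3)$. On the rest of the leg all depths of $\Gamma$ are smaller than $h$, so (T) applies. The duration of the leg is $s_{k+1}-s_k+\eps\nabla\mathcal T_k\cdot(\zeta_{(k)}+\xi)+o(\eps)$. By Lemma~\ref{lem:second}, the final deviation from $\widehat u^\star(s_{k+1})$, divided by $\eps$, is
\[
A_k(\zeta_{(k)}+\xi)+g_k+wp_k+o(1).
\]
By Lemma~\ref{lem:local}(i), the resident is then within $O(\eps)$ of its equilibrium. This proves (ii). Point (iii) follows from Lemma~\ref{lem:first} and $Z_i=\widetilde Z_i-\eps\log\Theta$.
\end{proof}

Consider now the exact recursion
\begin{equation}\label{eq:rec}
\xi_{k+1}=A_k\xi_k+w_kp_k .
\end{equation}
If $\xi_{k_0}=0$, then $-\ell_k(\xi_k)=\sum_{k_0\le m<k}G_{k,m}w_m=y_k$. Indeed, the time adjustments in the $A_m$ only add multiples of $\dot u^\star$, which $\ell_k$ ignores. So $V$ is the infimum, over solutions of~\eqref{eq:rec} that start from $0$, of
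\begin{equation}\label{eq:cost}
\sum_{k=k_0}^{n-1}Q_k(\xi_k)\big(1-e^{w_k/2}\big)^2+Q_n(\xi_n).
\end{equation}

\subsection{The law of a kick}

In this subsection we use ecological time $t\in[0,L]$, where $L=2\delta/\eps$. Let $N_t$ be the size of species $i$, and let $\mathsf b_t,\mathsf d_t$ be its individual rates. These rates are random, and they depend on the past of $N$. Put
\[
m_t=\exp\int_0^t(\mathsf b-\mathsf d),\qquad B_t=\int_0^t\frac{\mathsf b}{m},\qquad
\mathsf Q=\Lambda Q_k(\xi),\qquad B^\star=N_0/\mathsf Q .
\]
Then $\Theta_t=N_t/(N_0m_t)$, and $B^\star$ is determined by the initial state. On $\cG$, Proposition~\ref{prop:leg}(i) gives
\begin{equation}\label{eq:B}
B_L=(1+o(1))B^\star,\qquad B^\star\to\infty,\qquad m_LB^\star\to\infty,\qquad m_tB^\star\ge c .
\end{equation}
The two divergences hold because $z_i^\star<D$ at both ends of the window. The last bound follows by integrating $\mathsf b/m$ over a unit interval containing $t$. Its constant depends only on the bounds on the rates.

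For $v\ne0$, define
\[
\omega_t^v=m_t(vB^\star-B_t),\qquad\cM_t^v=(1-1/\omega_t^v)^{N_t},
\]
with $0^0=1$. Since $\dot\omega=(\mathsf b-\mathsf d)\omega-\mathsf b$, the base $\mathsf s=1-1/\omega$ satisfies $\dot{\mathsf s}=-(1-\mathsf s)(\mathsf d-\mathsf b\mathsf s)$. The drift of $\mathsf s^N$ is $N\mathsf s^{N-1}[\dot{\mathsf s}+(1-\mathsf s)(\mathsf d-\mathsf b\mathsf s)]=0$. Hence $\cM^v$ is a local martingale. No independence is needed, because $\omega^v$ is adapted.

If $v>0$, we stop $\cM^v$ when $\omega^v$ reaches $1$, and obtain a martingale with values in $[0,1]$. If $v<0$, then $\cM^v\geq1$ is a supermartingale. In both cases
\[
\cM_0^v=\exp\big(-(1+o(1))\mathsf Q/v\big).
\]

\emph{The case $0<v<1$.} On $\cG$ we have $vB^\star<B_L$, so $\omega^v$ reaches $1$ before time $L$. At that time $\cM^v$ is the indicator of extinction. Therefore
\begin{equation}\label{eq:ext}
\Prob(N_L=0)\ge e^{-(1+o(1))\mathsf Q/v}-\Prob(\cG^c).
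\end{equation}

\emph{The case $v>1$.} From $-(1/m)'\le\mathsf b/m$ we get $m_t(B_L-B_t)\ge1-m_t/m_L$. Together with~\eqref{eq:B}, this gives on $\cG$
\begin{equation}\label{eq:omega}
\omega_t^v\ge1+m_tB^\star\big(v-1-o(1)\big)\ge1+c(v-1)\qquad\text{for all }t\le L .
\end{equation}
Moreover $\omega_L^v\to\infty$. Put $s=1/(v-1)$, so that $1/v=s/(1+s)$. On $\cG$ we then have $\cM_L^v=\exp(-(1+o(1))s\mathsf Q\Theta_L)$, and hence
\begin{equation}\label{eq:laplace}
\E\big[e^{-(1+o(1))s\mathsf Q\Theta_L};\cG\big]=\exp\Big(-(1+o(1))\frac{s\mathsf Q}{1+s}\Big)+O(\Prob(\cG^c)).
\end{equation}
All the $o(1)$ terms are bounded by deterministic null sequences.

\begin{prop}\label{prop:kick}
Suppose that $\kappa>D$. The following hold uniformly over $k$-settled initial states with $\xi$ in a bounded set.
\begin{enumerate}
\item[\textup{(a)}] Species $i_k$ dies out in the window with probability at least $\exp(-\Lambda(Q_k(\xi)+o(1)))$.
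\item[\textup{(b)}] For every compact interval $W$ with nonempty interior,
\[
\Lambda^{-1}\log\Prob(w\in W,\ \cG)=-Q_k(\xi)\min_{w'\in W}\big(1-e^{w'/2}\big)^2+o(1).
\]
\item[\textup{(c)}] For every $\eta>0$ there is $R$, independent of the bounded set, such that for $K$ large
\[
\Prob\big(\cG^c\ \text{ or }\ \textstyle\sup_t|\log\Theta_t|>R\big)\le\exp\big(-(1-\eta)\Lambda Q_k(\xi)\big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Here $\mathsf Q$ is of order $\Lambda$, and $\Prob(\cG^c)\le e^{-\Lambda/\eps}$. Point (a) follows from~\eqref{eq:ext} by letting $v\uparrow1$.

For (b), we first extend~\eqref{eq:laplace} to $v<0$, that is, to $s\in(-1,0)$. Stop all processes when $|X|>M'$ or $B_t>2B^\star$; on $\cG$ neither occurs. Before that time, $\frac d{dt}|\omega^v|\ge\mathsf b-\bar f|\omega^v|$, with $\mathsf b$ bounded below. So $|\omega^v|\ge c$. In addition, $|\omega^{v/2}|\le(1-c_v)|\omega^v|$ for some $c_v>0$. Hence there is $p>1$ such that
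\[
p\log(1+1/|\omega^v|)\le\log(1+1/|\omega^{v/2}|),
\]
that is, $(\cM^v)^p\le\cM^{v/2}$. The stopped process $\cM^v$ is therefore a true martingale, with $p$-th moments at most $e^{C\mathsf Q}$. By H\"older's inequality, $\cG^c$ contributes at most $e^{C\mathsf Q}\Prob(\cG^c)^{1-1/p}=o(1)$ to its expectation. Thus~\eqref{eq:laplace} holds for $s\in(-1,0)$, with $o(1)$ as its last term.

Monotonicity in $s$ removes the factor $1+o(1)$ on the left, and we obtain
\[
\mathsf Q^{-1}\log\E\big[e^{-s\mathsf Q\Theta_L}\,\big|\,\cG\big]\longrightarrow-\frac s{1+s}\qquad(s>-1).
\]
By monotonicity again, the limit is $+\infty$ for $s\le-1$. This limit function is lower semicontinuous, finite near $0$, differentiable where it is finite, and steep. The G\"artner--Ellis theorem~\cite[Theorem 2.3.6]{DZ} then gives a large deviation principle for $\Theta_L$, with speed $\mathsf Q$ and rate function
\[
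x\longmapsto\sup_{s>-1}\Big\{\frac s{1+s}-sx\Big\}=(1-\sqrt x)^2,\qquad x\ge0 .
\]
This holds along every sequence of initial states with bounded $\xi$, which proves (b).

For (c), take $v>1$, and consider the first time at which $\Theta_t\le e^{-R}$. On $\cG$, by~\eqref{eq:omega}, at that time
\[
\log\cM^v_t\ge-C_vN_t/\omega^v_t\ge-C_v'e^{-R}\mathsf Q .
\]
Optional stopping gives $\Prob(\inf_t\Theta_t\le e^{-R},\cG)\le\exp(C'_ve^{-R}\mathsf Q-\mathsf Q/v)$.

Next take $v=-1$. On $\cG$ we have $c\le|\omega^{-1}_t|\le3m_tB^\star$, so $\log\cM_t^{-1}\ge c\,\mathsf Q\Theta_t$. Hence $\Prob(\sup_t\Theta_t\ge e^R,\cG)\le\exp(\mathsf Q-ce^R\mathsf Q)$. Choose $v$ close to $1$ in the first bound, and then $R$ large. The constants involve only $v$ and the bounds on the rates.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

Choose $\delta$ so small that $0$ and $t$ lie outside all windows. We have $h<D=\kappa$, so $\Prob(\cG^c)\to0$. By (T), the process reaches a $0$-settled state at time $s_0$, with probability tending to $1$. Its coordinate converges to a multiple of $\dot u^\star(s_0)$, on which $\ell_0$ and $A_0$ vanish.

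Consider a leg for which $\mathsf Q\to\mathsf Q_\infty$. By~\eqref{eq:ext}, $\liminf\Prob(N_L=0)\ge e^{-\mathsf Q_\infty}$. This settles the case $\Lambda_\infty=0$.

If $\mathsf Q_\infty>0$, then~\eqref{eq:laplace} shows that $\mathsf Q\Theta_L$ converges in law to the variable with Laplace transform $\exp(-\mathsf Q_\infty s/(1+s))$. This is a Poisson$(\mathsf Q_\infty)$ sum of standard exponentials, and its atom at $0$ has mass $e^{-\mathsf Q_\infty}$. So $\Prob(N_L=0)\to e^{-\mathsf Q_\infty}$, and on survival the kick converges in law to a finite variable. Proposition~\ref{prop:leg} and the strong Markov property, applied to legs $0,\dots,n$, complete the proof.\qed

\section{The lifetime of a cycle}\label{sec:life}

In this section Assumption~\ref{h:cycle} holds and $\kappa>D$.

\subsection{Relaxation, and the cheapest route to extinction}

\begin{lem}\label{lem:relax}
For every $M$ there are $\rho_1,C>0$ with the following property. Let $k\in\mathbb Z$ and $\rho'>0$. Start from a state with $|X|\in[1/M,M]$, at distance $\rho\le\rho_1$ from $\Gamma$. With probability tending to $1$, uniformly in this state, the process reaches a $k$-settled state with $|\xi|\le\rho'$ before time $C\log(1/\eps)$. Meanwhile it stays within $C(\rho+\eps)$ of $\Gamma$.
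\end{lem}

\begin{proof}
Fix $h'\in(D,\kappa)$. We shall use $O(\log(1/\eps))$ successive steps of bounded length. By~\eqref{eq:good}, the good events with threshold $h'$ hold for all of them, with probability tending to $1$. If $\rho_1$ is small, the estimates below keep all depths under $h'$ by a fixed margin, so (T) applies at each step.

First follow the nearest point of $\Gamma$, for a time between $1$ and $1+T_\Gamma$, until it reaches $u^\star(s_k)$. The process is then within $C(\rho+\eps)$ of this point. By Lemma~\ref{lem:local}(i), its resident is within $O(\eps)$ of equilibrium, and the same will be true at the end of each leg.

Now run successive legs. By Lemma~\ref{lem:first}, their endpoints satisfy $\widehat U_{m+1}=\mathcal P_m(\widehat U_m)+O(\eps)$. By~\eqref{eq:contract}, the maps $\mathcal P_m$ are contractions near $\Gamma$. So the coordinate $\xi$ is bounded by a fixed constant after $O(\log(1/\eps))$ legs. All kicks are $O(\eps^2)$, so from then on Proposition~\ref{prop:leg}(ii) gives $\xi_{m+1}=A_m\xi_m+o(1)$. A bounded number of further legs brings $|\xi|$ below $\rho'$, at an index congruent to $k$ modulo the period.
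\end{proof}

\begin{prop}\label{prop:attempt}
Let $\eta>0$. From every state as in Lemma~\ref{lem:relax}, and for $K$ large,
\[
\Prob(\Text\le1/\eps)\ge e^{-(V+\eta)\Lambda}.
\]
\end{prop}

\begin{proof}
Choose a solution $(\bar\xi_k,\bar w_k)_{k_0\le k\le n}$ of~\eqref{eq:rec} that starts from $0$ and has cost~\eqref{eq:cost} below $V+\eta/3$. By Lemma~\ref{lem:relax}, the process reaches a $k_0$-settled state with $|\xi|\le\rho'$, with probability at least $1/2$.

In each of the legs $k_0,\dots,n-1$, require that $\cG$ holds and $|w_k-\bar w_k|\le\rho'$. Then $|\xi_k-\bar\xi_k|\le C\rho'$, by Proposition~\ref{prop:leg}(ii). In leg $n$, require extinction. By the strong Markov property and Proposition~\ref{prop:kick}(a),(b), this scenario has probability at least $e^{-(V+\eta)\Lambda}$ if $\rho'$ is small enough. It takes a time $O(\log(1/\eps))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

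We first show that, over a long enough stretch, the starting point does not lower the cost.

\begin{lem}\label{lem:forget}
For all $R,R_1,\eta>0$ there is an integer $n_1$ with the following property. Every solution of~\eqref{eq:rec} on $\{k_0,\dots,k_0+n_1\}$, with $|\xi_{k_0}|\le R_1$ and all $|w_k|\le R$, has cost~\eqref{eq:cost} at least $V-\eta$.
\end{lem}

\begin{proof}
By~\eqref{eq:contract}, the $\xi_k$ are bounded independently of $n_1$. So the $k$-th term of the sum in~\eqref{eq:cost} is at least $cw_k^2$. Suppose that the cost is at most $V$. Then $\sum_kw_k^2\le C$, and~\eqref{eq:contract} gives $\sum_k|\xi_k|^2\le C$. Hence $|\xi_m|\le C/\sqrt{n_1}$ for some $m$.

Restart the recursion from $0$ at index $m$, with the same kicks. This changes each later $\xi_k$ by at most $C/\sqrt{n_1}$. It therefore changes each later term of~\eqref{eq:cost} by a factor at most $e^{C/\sqrt{n_1}}$. The restarted solution costs at least $V$, so the original one costs at least $e^{-C/\sqrt{n_1}}V$.
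\end{proof}

\paragraph{Proof of (i).}
By (IC) and (T), the process follows the orbit of $u^0$ on any bounded time interval, with probability tending to $1$. By Lemma~\ref{lem:relax}, it then reaches a settled state with $|\xi|\le1$ before time $C\log(1/\eps)$. Run successive legs from there.

Fix a small $\eta'>0$, and take the corresponding $R$ from Proposition~\ref{prop:kick}(c). Say that a leg \emph{fails} if the event in that statement occurs. Until the first failure, Proposition~\ref{prop:leg} and~\eqref{eq:contract} give
\[
|\xi_{k+1}|\le\vartheta|\xi_k|+R\max_m|p_m|+1 .
\]
So $|\xi_k|\le R_1$ for a constant $R_1$, and $\dist(U,\Gamma)\le C\eps$. In particular, any given leg is the first to fail with probability at most $e^{-c\Lambda}$. This takes care of the first $n_1$ legs, where $n_1$ is given by Lemma~\ref{lem:forget} for $R$, $R_1$ and $\eta'$.

To bound the probability that a later leg $k_0+n_1$ is the first to fail, condition on the state at the start of leg $k_0$. Cut $[-R,R]$ into intervals of length at most $\rho'$, and prescribe an interval for each of the $n_1$ intermediate kicks. Let $\bar w_k$ be the midpoints, and let $\bar\xi$ solve~\eqref{eq:rec} with these kicks and $\bar\xi_{k_0}=\xi_{k_0}$. On the prescribed event, and before failure, $|\xi_k-\bar\xi_k|\le C\rho'$.

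Take $\rho'$ small. By Proposition~\ref{prop:kick}(b),(c), the probability of the prescribed event followed by a failure is at most
\[
\exp\Big(-\Lambda\Big[\sum_{k=k_0}^{k_0+n_1-1}Q_k(\bar\xi_k)\big(1-e^{\bar w_k/2}\big)^2+(1-\eta')Q_{k_0+n_1}(\bar\xi_{k_0+n_1})-\eta'\Big]\Big).
\]
By Lemma~\ref{lem:forget}, the bracket is at least $(1-\eta')(V-\eta')-\eta'$. This exceeds $V-\eta/2$ if $\eta'$ is small. The number of prescriptions does not depend on $K$, and at most $Ce^{(V-\eta)\Lambda}$ legs start before time $e^{(V-\eta)\Lambda}$. A union bound proves (i).

\paragraph{Proof of (ii).}
Choose a fixed time at which the orbit of $u^0$ is much closer than $\rho$ to $\Gamma$, and apply Lemma~\ref{lem:relax} from that time. This shows that, with probability tending to $1$, the process stays within $\rho$ of $\Gamma$ between $t_\rho$ and the start of the legs used in (i). Hence $\tau_\rho\ge e^{(V-\eta)\Lambda}$ with probability tending to $1$.

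For the upper bound, apply Lemma~\ref{lem:mass} with a compact neighbourhood $\mathcal E$ of the environments visited by the orbit of $u^0$ and by $\Gamma$. Since $\Lambda=o(K)$, there is $M$ such that, with probability tending to $1$, $|X|\in[1/M,M]$ until time $\tau_\rho\wedge e^{(V+2\eta)\Lambda}$. Let $\rho\le\rho_1(M)$, and apply Proposition~\ref{prop:attempt} at the times $t_\rho+m/\eps$, $m\ge0$. An extinction forces $U$ to leave the $\rho$-neighbourhood of $\Gamma$. Therefore
\[
\Prob\big(\tau_\rho>e^{(V+2\eta)\Lambda}\big)\le\big(1-e^{-(V+\eta)\Lambda}\big)^{\eps e^{(V+2\eta)\Lambda}/2}+o(1)\longrightarrow0 .
\]

\paragraph{Proof of (iii).}
By the above, with probability tending to $1$, Proposition~\ref{prop:attempt} applies at all the times $t_\rho+m/\eps\le e^{s\Lambda}$. The events that the first extinction falls in the corresponding intervals of length $1/\eps$ are disjoint. Adding their probabilities gives
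\[
\Prob(\Text\le e^{s\Lambda})\ge\tfrac12\,\eps\,e^{s\Lambda}e^{-(V+\eta)\Lambda}
\]
for every $\eta>0$ and $K$ large.\qed

\subsection{Proof of Theorem~\ref{thm:two}}

The lower bound is Theorem~\ref{thm:main}(i). For the upper bound, we show that the process keeps returning to states in which one species is very rare, and that extinction from such a state costs at most $V$.

The interval $\mathcal I$ is invariant. By Lemma~\ref{lem:mass}, there is $M$ such that $|X|\in[1/M,M]$ until time $e^{2V\Lambda}$, with probability tending to $1$. Let $M'$ be the constant given by the same lemma for this $M$, and let $\rho=\rho_1(M')/2$.

\paragraph{Step 1: the limit dynamics.}
We claim that, if $h<D<h'<\kappa$ are close enough to $D$, then every orbit starting from a simple point with rare depth in $[h,h']$
\begin{itemize}
\item[(a)] reaches a depth larger than $h$, and
\item[(b)] either reaches a depth larger than $h'$, or comes to a distance less than $\rho$ from $\Gamma$.
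\end{itemize}
We use the notation of Section~\ref{sec:levels}. Let $j$ be the initial resident. Since $H_j\ge0$, the initial level is at least $h$.

If $D_j<D$, take $h\ge(D_j+D)/2$. The next phase has level at least $\Pi_j((D_j+D)/2)>D$. Take $h'$ below this number. That level is attained as a depth, so (a) and (b) hold.

If $D_j=D$, the map $\Pi=\Pi_{j'}\circ\Pi_j$ is increasing, with $\Pi(D)=D$ and $\Pi'(D)<1$. So $\Pi(h)>h$ for $h$ slightly below $D$. The next phase with resident $j$ has level at least $\Pi(h)$, and this level is attained as a depth when $e=e_j$. This gives (a). If that depth is at most $h'$, the orbit is then within $h'-h$ of $\Gamma$, which gives (b).

The set of starting points is compact and the inequalities are strict. So (a) and (b) occur before a common time $T$, with a common margin.

\paragraph{Step 2: the process returns to great depths.}
Let $\mathcal S$ be the set of states with $\max_iZ_i\ge h$ and $|X|\in[1/M,M]$. Apply Lemma~\ref{lem:noise}, with threshold $h<D$, to the intervals $[mT,(m+2)T]$, $m\ge0$. By a union bound, with probability tending to $1$, \eqref{eq:noise} holds on all admissible intervals of length at most $T$ before time $e^{2V\Lambda}$. By (IC) and (T), the process also visits $\mathcal S$ within a bounded time, with probability tending to $1$.

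On these events, no later excursion outside $\mathcal S$ before time $e^{2V\Lambda}$ lasts longer than $T$. Indeed, at the start of an excursion, $U$ is within $o(1)$ of a simple point with rare depth $h$. During the excursion both depths are smaller than $h$. By (T), the process then follows the orbit of that point, and by (a) this orbit exceeds depth $h$ before time $T$.

\paragraph{Step 3: extinction from $\mathcal S$.}
Start from any state of $\mathcal S$, and let $\eta\in(0,V/3)$. By (b), and by (T) with threshold $h'$, with probability tending to $1$ the process reaches one of two kinds of states before time $T$, while $|X|\in[1/M',M']$.

The first kind lies within $\rho_1(M')$ of $\Gamma$, and Proposition~\ref{prop:attempt} applies to it.

In the second kind, one species has depth at least $h'$, hence size $N\le Ke^{-h'/\eps}=o(\Lambda)$. By Lemma~\ref{lem:mass}, outside an event of probability $e^{-cK}$, the total density stays bounded below during the next unit of ecological time. So does the individual death rate, which is at least $\underline c|X|$. The rare species is then dominated by a linear birth--death process with fixed positive rates. It therefore dies out during that unit of time with probability at least $e^{-CN}-e^{-cK}=e^{-o(\Lambda)}$.

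In both cases, from any state of $\mathcal S$,
\[
\Prob(\Text\le2/\eps)\ge\tfrac12e^{-(V+\eta)\Lambda}.
\]

Apply this bound at successive visits to $\mathcal S$ that are at least $2/\eps$ apart. On the events of Step 2, if no extinction occurs before time $e^{(V+2\eta)\Lambda}$, then at least $\eps e^{(V+2\eta)\Lambda}/4$ such attempts have failed. By the strong Markov property, this has probability tending to $0$. As $\eta$ is arbitrary, the theorem follows.\qed

\end{document}
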